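# The exact minimax rate of decentralized smooth strongly convex optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best worst-case linear rate that any decentralized first-order algorithm can achieve. Suppose the local functions have condition number κ ≥ 4, the network is fixed and undirected with condition number χ, and each iteration uses one gradient and one communication round. The minimax rate is

$$\max\Big\{1-\frac1{\sqrt\kappa},\ \frac{\sqrt{\kappa\chi}-1}{\sqrt{\kappa\chi}+1}\Big\}.$$

For directed or time-varying networks, √χ is replaced by χ. We also find the exact rate for any number of rounds per gradient, and for unlimited local computation. An explicit algorithm sending one vector per round attains the rate. The matching lower bound holds for all randomized algorithms, even with unbounded messages and full knowledge of the network.

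## 1. Problem and results

Tian, Chai and Xu [1] computed the exact worst-case rates of two gradient tracking methods and asked when these methods match centralized gradient descent. We answer the corresponding questions for the class of all algorithms.

### 1.1 Model

Each of $N$ agents holds a μ-strongly convex, $L$-smooth function $f_i:\mathbb R^d\to\mathbb R$. Let κ = L/μ > 1 and ℓ = L − μ, and let $x^*$ minimize $\sum_i f_i$. For stacked vectors write $\|x\|^2=\frac1N\sum_i|x_i|^2$. The size of an instance, measured from the starting point 0, is

$$R=\max\big\{|x^*|,\ L^{-1}\|(\nabla f_i(0))_i\|\big\}.$$

Fix σ ∈ (0,1), and put $P=\mathbf 1\mathbf 1^T/N$ and χ = (1+σ)/(1−σ). A *network* is a sequence of real matrices with

$$W_t\mathbf 1=W_t^T\mathbf 1=\mathbf 1,\qquad \|W_t-P\|\le\sigma .$$

In round $t$, agent $i$ hears agent $i'$ if $i'=i$ or $(W_t)_{ii'}\ne0$. We consider two classes, each with a constant η.

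- **(S) Fixed undirected networks.** Here $W_t=W=W^T$, and $\eta=\sigma/(1+\sqrt{1-\sigma^2})$. After an affine rescaling, these are the gossip Laplacians of condition number at most χ.
- **(T) All networks**, possibly directed and time-varying. Here η = σ.

In one *iteration*, each agent makes $Q$ queries for the value and gradient of its function, and then $m$ communication rounds take place. Apart from measurability, algorithms are unrestricted. They may use shared randomness, send arbitrary messages, and know all the $W_t$ in advance. After $k$ iterations, agent $i$ outputs $\hat x_i$. Define

$$\mathcal E_k(Q)=\inf_{\text{algorithms}}\ \sup_{N,\,d,\,(W_t),\,(f_i)}\ \frac{\mathbb E\,\|\hat x-x^*\|}{R}.$$

### 1.2 Results

Put

$$\beta=\eta^m,\qquad \tau=\frac{1-\beta}{1+\beta},\qquad r=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},$$

$$\rho_g=1-\frac1{\sqrt\kappa},\qquad \rho_c=\frac{r+\beta}{1+r\beta}=\frac{\sqrt\kappa-\tau}{\sqrt\kappa+\tau}.$$

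For $m=1$, we have $\tau=1/\sqrt\chi$ in class (S) and $\tau=1/\chi$ in class (T).

**Theorem 1 (one gradient per iteration).** Let κ ≥ 4 and $\rho=\max\{\rho_g,\rho_c\}$. In either class, for all σ, $m$ and $k$,

$$\tfrac12\,\rho^k\ \le\ \mathcal E_k(1)\ \le\ \frac{7}{(1-\rho)^2}\,\rho^k .$$

**Theorem 2 (unlimited local computation).** Let κ > 1. In either class there is a constant $C$, independent of $k$, such that

$$\tfrac12\,\rho_c^k\ \le\ \inf_Q\mathcal E_k(Q)\ \le\ C\rho_c^k .$$

Comparing the rates gives the following.

**Corollary.** Let κ ≥ 4 and $\beta_0=(\sqrt\kappa-1)/(3\sqrt\kappa-1)$.

1. With one gradient per iteration, the optimal centralized rate $\rho_g$ is attainable if and only if $\eta^m\le\beta_0$. For $m=1$ and κ → ∞, the threshold is σ = 3/5 in class (S) and σ = 1/3 in class (T).
2. Extra local computation improves the minimax rate if and only if $\eta^m<\beta_0$.
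3. In class (S) with $m=1$, the gradient descent rate (κ−1)/(κ+1) is attainable if and only if σ ≤ (κ−1)/(κ+1).

### 1.3 Previous results and what is new

**Complexity up to constant factors.** Building on [4], Scaman et al. [3] showed that accuracy δ requires $\Theta(\sqrt{\kappa\chi}\log\frac1\delta)$ rounds in class (S). Their lower bound is for linear-span algorithms. Gradient methods of this order appear in [5, 6]. For time-varying networks the order is $\chi\sqrt\kappa\log\frac1\delta$ [7, 8].

These results leave the exponent of the error undetermined. For example, when κ and χ are large, the guarantee for OPAPC [5] amounts to about $16\sqrt{\kappa\chi}\log\frac1\delta$ rounds. By Theorems 1 and 2, the correct value is about $\frac12\sqrt{\kappa\chi}\log\frac1\delta$.

**Rates for restricted families.** Exact rates of DIGing and AugDGM are given in [1, 2]. AugDGM reaches the gradient descent rate exactly when σ ≤ (κ−1)/(3κ+1). Robust control has been used to synthesize linear time-invariant methods, including SVL [9] and the interpolation-based designs of [10, 11]. For quadratics with dual oracles on a fixed undirected graph, classical Chebyshev iteration on the dual attains $\rho_c$ with $m=1$.

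**One agent.** The triple momentum method attains $\rho_g$ [12]. Drori and Taylor [13] proved that no deterministic method does better.

**New here.** The two main contributions are the lower bound $\rho_c$ and an algorithm that meets $\rho_g$ and $\rho_c$ simultaneously on general smooth strongly convex functions. To my knowledge, the minimax rate was not previously known for either network class, even among linear-span algorithms.

For scale, take κ = 250 and σ = 0.55, approximately the experiment in [1]. The optimal rates of DIGing and AugDGM are 0.9996 and 0.9987. The minimax rate is 0.9368.

## 2. The optimal algorithm

Increasing σ enlarges the network class and raises $\rho_c$ continuously to 1. So for the upper bound in Theorem 1 we may assume $\rho_c\ge\rho_g$. Throughout this section,

$$\rho=\rho_c,\qquad \varepsilon=\frac{1-\rho}{1+\rho}=\frac\tau{\sqrt\kappa},\qquad c=\kappa\varepsilon,\qquad \gamma=\frac{c-\varepsilon}{1-c\varepsilon}.$$

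Note that $c\varepsilon=\tau^2<1$ and γ > 0. All sequences vanish at negative times. Let ζ be ρ times the unit delay, so $(\zeta z)_k=\rho z_{k-1}$, and let $p=(1-\zeta)/(1+\zeta)$. Rational functions of ζ are read as formal power series.

We build a linear filter that is passive for the weights $\rho^{-2k}$. Its steady-state gain on disagreement vectors is κ times smaller than on consensus vectors, which makes $x^*$ a fixed point. Convexity then closes the loop.

### 2.1 Two passive operators

Let $\mathcal C=1/p$. Explicitly, $(\mathcal Cz)_k=z_k+2s_k$, where $s_0=0$ and $s_{k+1}=\rho(s_k+z_k)$. For any constant vector $z^*$,

$$\sum_{k\le T}\rho^{-2k}\big\langle z_k-z^*,\,(\mathcal Cz)_k-z^*/\varepsilon\big\rangle\ \ge\ -\frac{\|z^*\|^2}{(1-\rho)^2}.\tag{1}$$

Indeed, with $s^*=\rho z^*/(1-\rho)$, the inner product equals $\rho^{-2}\|s_{k+1}-s^*\|^2-\|s_k-s^*\|^2$, so the sum telescopes.

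All communication takes place in the operator

$$(\mathcal Aw)_k=w_k+2a_k,\qquad a_k=\sum_{l<k}\rho^{k-l}A_{k,l}w_l .$$

**In class (S)**, let $\mathsf T_j$ be the Chebyshev polynomials. Put $X=\mathsf T_m(W/\sigma)$ and $A_{k,l}=\mathsf T_{k-l}(X)$. Then

$$a_{k+1}=\rho X(2a_k+w_k)-\rho^2(a_{k-1}+w_{k-1}).$$

**In class (T)**, put $X_k=\beta^{-1}W_{mk+m-1}\cdots W_{mk}$ and $A_{k,l}=\frac12(X_{k-1}\cdots X_l+\beta^{k-l}I)$. Then $a_k=\frac12(a_k'+a_k'')$, where

$$a'_{k+1}=\rho X_k(a'_k+w_k),\qquad a''_{k+1}=\rho\beta(a''_k+w_k).$$

In both classes an update takes $m$ rounds, each multiplying one vector by $W_t$.

**Lemma 1.** The operator $\mathcal A$ commutes with $P$. On the range of $P$,

$$\gamma\mathcal A=\frac{(c-\varepsilon)p}{p^2-c\varepsilon}.$$

If $Pw=0$, then $\sum_{k\le T}\rho^{-2k}\langle w_k,(\mathcal Aw)_k\rangle\ge0$ for every $T$.

*Proof.* Each $W_t$ commutes with $P$. On the range of $P$ we have $A_{k,l}=\frac12(\beta^{k-l}+\beta^{l-k})$ in both classes. In class (S) this uses $1/\sigma=\frac12(\eta+1/\eta)$. Summing the geometric series gives

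$$\mathcal A=\frac{1-\zeta^2}{(1-\beta\zeta)(1-\zeta/\beta)}=\frac{(1-\tau^2)p}{p^2-\tau^2},$$

which is the stated formula.

Now let $Pw=0$ and $b_k=\rho^{-k}w_k$. The sum in question is

$$\sum_k\|b_k\|^2+2\sum_{l<k}\langle b_k,A_{k,l}b_l\rangle .$$

In class (S), on an eigenspace of $W$ with eigenvalue σ cos φ, it equals $\|\sum_ke^{\mathrm imk\varphi}b_k\|^2\ge0$.

In class (T), it is the average of two sums of the form $\sum_k(\|b_k\|^2+2\langle b_k,z_k\rangle)$. Here $z_0=0$ and $z_{k+1}=M_k(z_k+b_k)$, where $M_k=X_k$ or $M_k=\beta I$ is a contraction on $\ker P$. Each term equals $\|z_k+b_k\|^2-\|z_k\|^2\ge\|z_{k+1}\|^2-\|z_k\|^2$, so both sums are nonnegative. ∎

### 2.2 The filter

Given an input sequence $v$, define $w$, $g$ and the output $o$ by

$$v-w=\varepsilon\,\mathcal C(v+g),\qquad g=\gamma\mathcal Aw,\qquad o=(v-w+g)/c .\tag{2}$$

This is a discrete form of Richards' transformation from circuit synthesis [16]. Solving (2) at time $k$ gives

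$$w_k=\frac{(1-\varepsilon)v_k-2\varepsilon(\gamma a_k+s_k)}{1+\varepsilon\gamma},\qquad g_k=\gamma(w_k+2a_k),\qquad s_{k+1}=\rho(s_k+v_k+g_k).\tag{3}$$

Substituting, and using $(\gamma-1)/(1+\varepsilon\gamma)=(c-1)/(1-\varepsilon)$, we find

$$n_k:=v_k-o_k=\frac{2\,[(c-1)s_k-(\kappa-1)a_k]}{\kappa(1-\varepsilon)}.\tag{4}$$

In particular, $n_k$ depends only on $v_0,\dots,v_{k-1}$.

**Lemma 2.** Fix any $v^*$. Put $o^*=Pv^*/\varepsilon+(I-P)v^*/c$ and $n^*=v^*-o^*$, and let tildes denote deviations from starred values. For every input sequence and every $T$,

$$\tfrac14\rho^{-2T}\|\tilde n_T\|^2\ \le\ \frac{\|v^*\|^2}{(1-\rho)^2}+\sum_{k<T}\rho^{-2k}\langle\tilde v_k,\tilde o_k\rangle .$$

*Proof.* We first show that

$$\sum_{k\le T}\rho^{-2k}\langle\tilde v_k,\tilde o_k\rangle\ge-\frac{\|v^*\|^2}{(1-\rho)^2}.\tag{5}$$

It suffices to treat the range and the kernel of $P$ separately.

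On the range, Lemma 1 shows that the unique solution of (2) is

$$g=\frac{c-\varepsilon}{p+\varepsilon}\,v,\qquad w=\frac{p^2-c\varepsilon}{p(p+\varepsilon)}\,v,\qquad o=\mathcal Cv .$$

So (5) is (1).

On the kernel,

$$c\langle\tilde v_k,\tilde o_k\rangle=\langle w_k,g_k\rangle+\langle\tilde v_k+g_k,\ \tilde v_k-w_k\rangle .$$

The weighted sum of the first term is nonnegative by Lemma 1. In the second term, $\tilde v-w=\varepsilon(\mathcal C(v+g)-v^*/\varepsilon)$, so (1) applies with $z=v+g$ and $z^*=v^*$. Since ε/c < 1, this proves (5).

Inequality (5) holds for every input, and $n_T$ does not depend on $v_T$. Replace $v_T$ by $v^*+\tilde n_T/2$. Then $\tilde o_T=-\tilde n_T/2$, and (5) becomes the claim. ∎

### 2.3 The method and its rate

Let $F(x)=\frac1N\sum_if_i(x_i)$. Its gradient for our inner product is $\nabla F(x)=(\nabla f_i(x_i))_i$. Put

$$\theta_1=\max\{1-1/c,\,0\},\qquad \theta_2=\max\{1-c,\,0\}.$$

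**Algorithm.** Start from $x_0=0$. In iteration $k$:

1. Compute $u_k=\nabla F(x_k)-\mu x_k$, $\ y_k=Lx_k-\nabla F(x_k)$ and $v_k=u_k-\theta_2u_{k-1}$.
2. Apply (3), communicate to obtain $a_{k+1}$, and compute $n_{k+1}$ by (4).
3. Set $x_{k+1}=(n_{k+1}+\theta_1y_k+\theta_2u_k)/\ell$.

Since $u_k+y_k=\ell x_k$, step 3 and the initialization say exactly that

$$o_k=-(y_k-\theta_1y_{k-1})\qquad(k\ge0).$$

Let $u^*,y^*$ be the values of $u,y$ at $x^*$. Because $P\nabla F(x^*)=0$, we have $Py^*=-\kappa Pu^*$ and $(I-P)y^*=-(I-P)u^*$. Take $v^*=(1-\theta_2)u^*$ in Lemma 2. Since $(1-\theta_2)/c=1-\theta_1$, this gives $o^*=-(1-\theta_1)y^*$.

Both $u$ and $y$ are ℓ-Lipschitz functions of $x$. Hence

$$\|\tilde u_0\|,\|\tilde y_0\|\le LR,\qquad \|u^*\|,\|y^*\|\le2LR.$$

At most one of $\theta_1,\theta_2$ is nonzero, and

$$\theta_1\le\rho^2\iff\kappa(1-\rho)^2\le1,\qquad \theta_2\le\rho^2\iff\kappa\ge(1+\rho)^2 .\tag{6}$$

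Both conditions hold, because $\rho\ge\rho_g$ and κ ≥ 4.

The next lemma is a version of the weighted off-by-one inequality of [14].

**Lemma 3.** Along the algorithm, $\sum_{k<T}\rho^{-2k}\langle\tilde v_k,\tilde o_k\rangle\le2L^2R^2$.

*Proof.* Suppose $\theta_2=0$. The function $h=F-\frac\mu2\|\cdot\|^2$ is convex and ℓ-smooth, with gradient $u$. Define

$$\Phi(x)=\ell\,[h(x)-h(x^*)-\langle u^*,\tilde x\rangle]-\tfrac12\|\tilde u\|^2 .$$

The standard inequality $h(x')\ge h(x)+\langle u,x'-x\rangle+\|u'-u\|^2/(2\ell)$ rearranges to

$$\Phi(x')-\Phi(x)\ge\langle\tilde u,\tilde y'-\tilde y\rangle .$$

Taking either point to be $x^*$ gives $0\le\Phi(x)\le\langle\tilde u,\tilde y\rangle$. Therefore, for $k\ge1$,

$$-\langle\tilde v_k,\tilde o_k\rangle=(1-\theta_1)\langle\tilde u_k,\tilde y_k\rangle+\theta_1\langle\tilde u_k,\tilde y_k-\tilde y_{k-1}\rangle\ge\Phi(x_k)-\rho^2\Phi(x_{k-1}).$$

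For $k=0$ the left side is $\langle\tilde u_0,\tilde y_0+\theta_1y^*\rangle\ge\Phi(x_0)-2L^2R^2$. Multiply by $\rho^{-2k}$ and sum.

If instead $\theta_1=0$, use $h=\frac L2\|\cdot\|^2-F$, which exchanges the roles of $u$ and $y$. ∎

**Proof of the upper bound in Theorem 1.** Lemmas 2 and 3 give $\|\tilde n_k\|\le5LR\rho^k/(1-\rho)$. Step 3 gives $\ell\tilde x_k=\tilde n_k+\theta_1\tilde y_{k-1}+\theta_2\tilde u_{k-1}$ for $k\ge1$. Hence

$$\|\tilde x_k\|\le B\rho^k+\rho^2\|\tilde x_{k-1}\|,\qquad B=\frac{5LR}{\ell(1-\rho)}\ge\|\tilde x_0\|.$$

By induction, $\|\tilde x_k\|\le B\rho^k/(1-\rho)$. Finally, $5L/\ell\le20/3<7$. ∎

**A simpler form for class (S) with $m=1$.** Let $\Lambda=(I-W)/(1+\sigma)$. Then

$$(\gamma\mathcal A)^{-1}=\frac{p^2-c\varepsilon+(1-p^2)\Lambda}{(c-\varepsilon)p}.$$

Eliminating $w$ and $g$ from (2) gives $o=\mathcal C(v-(1-1/\kappa)z)$, where $(p^2-\varepsilon^2)z=(1-p^2)\Lambda(v-z)$. So, with $z_0=q_0=0$, step 2 can be written as

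$$\begin{aligned}z_{k+1}&=z_k+\rho^2(z_k-z_{k-1})+(1+\rho)^2\Lambda(v_k-z_k),\\ q_{k+1}&=\rho\,(q_k+v_k-(1-1/\kappa)z_k),\\ n_{k+1}&=(1-1/\kappa)z_{k+1}-2q_{k+1}.\end{aligned}$$

This is gradient tracking with momentum: $v-z$ tracks the network average of $v$.

### 2.4 Unlimited local computation

**Proof of the upper bound in Theorem 2.** Use the same filter with $\rho=\rho_c$, without assuming (6). Feed it $v_k=u_k$, and define $x_k$ by the local equation

$$u(x_k)+y(x_k)/c=n_k .$$

The left side is the gradient of a separable function that is $\ell\min\{1,1/c\}$-strongly convex and $\ell\max\{1,1/c\}$-smooth. So $x_k$ is well defined.

Now $o_k=-y_k/c$, and $v^*=u^*$ gives $o^*=-y^*/c$. Thus $\langle\tilde v_k,\tilde o_k\rangle=-\langle\tilde u_k,\tilde y_k\rangle/c\le0$. Lemma 2 yields

$$\ell\min\{1,1/c\}\,\|\tilde x_k\|\le\|\tilde n_k\|\le\frac{4LR}{1-\rho}\,\rho^k.$$

After $k$ iterations, output $x_{k-1}$.

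Gradient descent solves each local equation at a linear rate independent of the instance. All updates are Lipschitz, with constants also independent of the instance. So for fixed $k$, solving the equations with $Q$ queries changes the output by $o(1)R$, uniformly, as $Q\to\infty$. ∎

## 3. Lower bounds

### 3.1 From subspaces to arbitrary algorithms

Say that $i'$ *reaches* $i$ in iteration $j$ if a message can travel from $i'$ to $i$ during its $m$ rounds. Every agent reaches itself. The next lemma adapts the random rotation method of [15].

**Lemma 4.** Fix a network and a finite-dimensional Euclidean space $V$. Let $h_i:V\times[0,\infty)\to\mathbb R$ have Lipschitz gradient, with each $h_i(\cdot,s)$ convex and ℓ-smooth. Let $y^*$ and $R$ be the minimizer and size of the instance $f_i=\frac\mu2|\cdot|^2+h_i(\cdot,0)$.

Suppose there are subspaces $K_{i,j}$ for $j\le k$, and $K^+_{i,j}\supset K_{i,j}$ for $j<k$, such that:

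- (a) $K^+_{i',j}\subset K_{i,j+1}$ whenever $i'$ reaches $i$ in iteration $j$;
- (b) $h_i(y,s)=h_i(\Pi^+_{i,j}y,s)$ whenever $\operatorname{dist}(y,K_{i,j})<s$, where $\Pi^+_{i,j}$ is the orthogonal projection onto $K^+_{i,j}$.

Then

$$\mathcal E_k(1)\ge\frac1R\Big(\frac1N\sum_i\operatorname{dist}(y^*,K_{i,k})^2\Big)^{1/2}.$$

If $K^+_{i,j}=K_{i,j}$ throughout, the same bound holds for every $\mathcal E_k(Q)$.

*Proof.* Let $U:V\to\mathbb R^d$ be a uniformly random linear isometry. For small δ > 0 put

$$G(x)=\sqrt{1+|x|^2},\qquad H_i(x)=h_i(U^Tx,\delta G(x)).$$

*A valid instance.* We have $\nabla H_i=U\nabla_yh_i+\delta\,\partial_sh_i\,\nabla G$. Also $|\nabla G|\le1$, $\|\nabla^2G\|\le1/G$ and $|\partial_sh_i|=O(G)$. So the second term is $O(\delta)$-Lipschitz. The dependence of the first term on $s=\delta G(x)$ is also $O(\delta)$-Lipschitz. Thus

$$-C\delta|x-x'|^2\le\langle\nabla H_i(x)-\nabla H_i(x'),x-x'\rangle\le(\ell+C\delta)|x-x'|^2,$$

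with $C$ independent of $d$ and $U$. With $\delta'=2C\delta/\ell$, the function

$$F_i=(1-\delta')\big(\tfrac\mu2|\cdot|^2+H_i\big)+\delta'\,\tfrac{L+\mu}4|\cdot|^2$$

is therefore μ-strongly convex and $L$-smooth. For $y\in\{0,y^*\}$ we have $\nabla F_i(Uy)=U\nabla f_i(y)+O(\delta)$. So this instance has minimizer $Uy^*+O(\delta)$ and size $R+O(\delta)$.

*A modified run.* Fix the algorithm's random seed. Answer the queries of agent $i$ in iteration $j$ using $F_i$ with $U^Tx$ replaced by $\Pi^+_{i,j}U^Tx$. This oracle depends on $U$ only through $U|_{K^+_{i,j}}$.

By (a) and induction, the query $x$ of agent $i$ in iteration $j$ is a function of $U|_{K_{i,j}}$. The same holds for its output, with $j=k$. If $K^+=K$, it holds for all $Q$ queries.

Given $U|_{K_{i,j}}$, the image of a unit vector orthogonal to $K_{i,j}$ is uniform on the unit sphere of $(UK_{i,j})^\perp$. Hence

$$\mathbb E\big[\operatorname{dist}(U^Tx,K_{i,j})^2\ \big|\ U|_{K_{i,j}}\big]\le\frac{\dim V}{d-\dim V}\,|x|^2 .$$

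By Markov's inequality and a union bound, with probability tending to 1 as $d\to\infty$, every query and output satisfies $\operatorname{dist}(U^Tx,K_{i,j})<\delta G(x)$.

*Conclusion.* On this event, (b) shows that the modified and true functions agree near every query. The two runs therefore coincide. Moreover,

$$|\hat x_i-Uy^*|\ge|U^T\hat x_i-y^*|\ge\operatorname{dist}(y^*,K_{i,k})-\delta\,(1+|y^*|+|\hat x_i-Uy^*|).$$

Averaging over the seed and $U$ shows that some fixed $U$ gives the corresponding expected error. Let $d\to\infty$ and then δ → 0. ∎

### 3.2 Networks on which information spreads slowly

**Lemma 5.** Fix $D$ and one of the two classes. The class contains a sequence of networks, each on a finite set Ω with uniform measure π and nested subsets $S_0\supset\dots\supset S_D$, such that:

- in round $t<D$, agents in $S_{t+1}$ hear only agents in $S_t$;
- along the sequence, $\pi(S_0)\to0$ and $\pi(S_t)/\pi(S_0)\to\eta^{2t}$.

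*Proof.* Consider a Markov chain $M$ on levels $0,\dots,H$ with a positive rational stationary law ϖ. Put $N\varpi_l$ agents on level $l$. Give an agent on level $l$ the weight $M_{ll'}/(N\varpi_{l'})$ for each agent on level $l'$.

The resulting matrix $W$ is nonnegative and doubly stochastic, and it is symmetric if $M$ is reversible. Also, $\|W-P\|$ is the norm of $M$ on mean-zero functions in $L^2(\varpi)$.

Let θ ≤ η² be a positive rational.

*Class (S).* Step up with probability θ/(1+θ) and down with probability 1/(1+θ), staying put when blocked. The chain is reversible, with $\varpi_l\propto\theta^l$. On the differences $f(l+1)-f(l)$, it acts by the tridiagonal matrix with zero diagonal and off-diagonal entries θ/(1+θ) and 1/(1+θ). Symmetrizing this matrix bounds the nontrivial eigenvalues in modulus by $2\sqrt\theta/(1+\theta)\le\sigma$.

*Class (T).* Let $\varpi\{l,\dots,H\}=\theta^l$. From level 0, jump according to ϖ. From $0<l<H$, move to $l-1$. From $H$, jump according to ϖ conditioned on $\{H-1,H\}$. Then ϖ is stationary. For mean-zero $f$, Jensen's inequality gives

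$$\|Mf\|_\varpi^2=\theta\sum_{l\le H-2}\varpi_lf(l)^2+\theta^H\,\mathbb E_\varpi[f\mid l\ge H-1]^2\le\theta\|f\|_\varpi^2\le\sigma^2\|f\|_\varpi^2.$$

Neither chain moves down by more than one level. Take $S_t=\{\text{level}\ge h+t\}$, and let θ → η², $h\to\infty$ and $H-h\to\infty$. ∎

In class (T) we may instead use symmetric time-varying matrices with signed weights. Take nested sets with $\pi(S_{t+1})=\theta\pi(S_t)$. On $\ker P$, let $W_t$ be the scaled Householder reflection sending $\mathbf 1_{S_{t+1}}-\pi(S_{t+1})$ to $\theta(\mathbf 1_{S_t}-\pi(S_t))$. Its norm there is at most √θ. Its off-diagonal entries are constant on blocks and $W_t\mathbf 1_{S_{t+1}}=\theta\mathbf 1_{S_t}$, so no edge joins $S_{t+1}$ to the complement of $S_t$. Thus Theorems 1 and 2 also hold, with η = σ, for this subclass.

### 3.3 The communication bound

**Proposition 6.** For all κ > 1, $k$ and $Q$, we have $\mathcal E_k(Q)\ge\frac12\rho_c^k$.

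In the construction, each agent sees the useful directions only in combination with private noise. The noise nearly cancels in the global objective, but the network can reduce it only by a factor β per iteration.

*Proof.* Write $\rho=\rho_c$ and fix $D>k$.

**Step 1: a product network.** Apply Lemma 5 for $mD$ rounds and keep every $m$-th set. After relabelling, $\pi(S_j)/\pi(S_0)\to\beta^{2j}$ for $j\le D$.

Take the agents to be the tuples $i=(i_1,\dots,i_n)\in\Omega^n$, with matrices $W_t^{\otimes n}$. Each $W_t$ is the orthogonal direct sum of 1 and an operator of norm at most σ. So this network lies in the same class. Put

$$A_j(i)=\{\xi\in[n]:i_\xi\in S_j\},\qquad \nu=(n\pi(S_0))^{-1/2}.$$

If $i'$ reaches $i$ in iteration $j<D$, then

$$A_{j+1}(i)\subset A_j(i').\tag{7}$$

Along the sequence from Lemma 5, choose $n$ so large that ν → 0. Below, limits are taken along this sequence with $D$ fixed, and probabilities refer to a uniformly random agent $i$. Since $|A_j(i)|$ is binomial, $\nu^2|A_j(i)|$ has variance at most ν². Hence

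$$\nu^2|A_j(i)|\to\beta^{2j}\quad\text{in probability}.\tag{8}$$

**Step 2: the subspaces.** Let $e_0,e_1,\dots$ be the standard basis of $\ell_2$, and put

$$\phi_j=\sqrt{1-\beta^2}\sum_{l\ge j}\beta^{l-j}e_l,\qquad \psi_j=\sqrt{1-\beta^2}\,\phi_{j+1}-\beta e_j .$$

The pair $(\phi_j,\psi_j)$ is a rotation of $(e_j,\phi_{j+1})$. Consequently $\phi_0,\psi_0,\psi_1,\dots$ is an orthonormal basis of $\ell_2$.

Let $E=\operatorname{span}(e_0,\dots,e_{D-1},\phi_D)$ and $V=E\oplus\mathbb R^n$. For $j\le D$ define

$$\omega_{i,j}=\beta^j\phi_j+\nu\mathbf 1_{A_j(i)},\qquad K_{i,j}=\operatorname{span}(e_0,\dots,e_{j-1})\oplus\mathbb R^{[n]\setminus A_j(i)}\oplus\mathbb R\,\omega_{i,j}.$$

Equivalently, $K_{i,j}$ consists of the vectors that agree with some multiple of $\phi_0+\nu\mathbf 1$ on the coordinates $\{j,j+1,\dots\}\sqcup A_j(i)$. By (7), $K_{i',j}\subset K_{i,j+1}$ whenever $i'$ reaches $i$ in iteration $j$.

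**Step 3: the functions.** Define a linear map $J_i:E\to\mathbb R^n$ as follows. For $j<D$, it sends $e_j$ to the normalized indicator of $A_j(i)\setminus A_{j+1}(i)$. It sends $\phi_D$ to the normalized indicator of $A_D(i)$. The normalized indicator of an empty set is zero.

Then $\|J_i\|\le1$. By (8), $J_i$ is an isometry with probability tending to 1, and

$$\omega_{i,j}-\beta^j(\phi_j+J_i\phi_j)\to0\quad\text{in probability}.\tag{9}$$

For $j<D$ put

$$q_{i,j}=\tfrac12\big[(e_j-\psi_j)-J_i(e_j+\psi_j)\big].$$

The parallelogram law gives $|q_{i,j}|\le1$. Let $p_{i,j}$ be the orthogonal projection of $q_{i,j}$ onto $K_{i,j+1}\ominus K_{i,j}$. We claim that

$$p_{i,j}-q_{i,j}\to0\quad\text{in probability}.\tag{10}$$

First, $q_{i,j}$ is a fixed linear combination of $e_j$, $J_ie_j$ and $\phi_{j+1}+J_i\phi_{j+1}$. By (9), its distance to $K_{i,j+1}$ tends to zero.

Second, $q_{i,j}$ is supported on $\{j,j+1,\dots\}\sqcup A_j(i)$, so its projection onto $K_{i,j}$ is a multiple of $\omega_{i,j}$. When $J_i$ is an isometry,

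$$\langle q_{i,j},\phi_j+J_i\phi_j\rangle=-\langle\psi_j,\phi_j\rangle=0.$$

By (9), this projection tends to zero. This proves (10).

Let

$$x^\circ=\sqrt{1-\rho^2}\sum_{l\ge0}\rho^le_l,\qquad \lambda=\frac{\mu\langle\phi_0,x^\circ\rangle}{1-r}.$$

Then $|x^\circ|=1$ and $0<\lambda\le\mu(\sqrt\kappa+1)/2\le L$. Define

$$h_i(y,s)=\frac\ell2\sum_{j<D}\big(|\langle p_{i,j},y\rangle|-s\big)_+^2-\lambda\langle\omega_{i,0},y\rangle .$$

For fixed $i$, the vectors $p_{i,j}$ are orthogonal and have norm at most 1. So $h_i$ has the convexity and smoothness required in Lemma 4.

Condition (b) holds with $K^+=K$. Indeed, $\omega_{i,0}$ and the $p_{i,l}$ with $l<j$ lie in $K_{i,j}$. The $p_{i,l}$ with $l\ge j$ are orthogonal to $K_{i,j}$, so their terms vanish when $\operatorname{dist}(y,K_{i,j})<s$.

**Step 4: the minimizer is close to $x^\circ$.** Extend the quadratics $f_i=\frac\mu2|\cdot|^2+h_i(\cdot,0)$ to $\ell_2\oplus\mathbb R^n$ by the same formula. The minimizer $y^*$ of their average is unchanged.

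The noise averages out. Each normalized indicator defining $J_i$ is that of a set $B\subset A_0(i)$. By symmetry its mean is a multiple of $\mathbf 1$, of norm $\mathbb E\sqrt{|B|/n}\le\sqrt{\pi(S_0)}$. Hence $\mathbb EJ_i\to0$. Likewise, $|\mathbb E\,\omega_{i,0}-\phi_0|=\sqrt{\pi(S_0)}\to0$.

Summing a geometric series and using the definition of $\rho_c$,

$$\langle\psi_j,x^\circ\rangle=\frac{\rho-\beta}{1-\beta\rho}\,x^\circ_j=r\,x^\circ_j .\tag{11}$$

Thus $\langle q_{i,j},x^\circ\rangle=\frac12(1-r)x_j^\circ$. By (10) and boundedness,

$$\mathbb E\,\nabla f_i(x^\circ)=\mu x^\circ+\frac{\ell(1-r)}4\sum_{j<D}x^\circ_j(e_j-\psi_j)-\lambda\phi_0+o(1).\tag{12}$$

Expand $x^\circ$ in the basis $\phi_0,\psi_0,\psi_1,\dots$ and use (11). This gives

$$\sum_{j\ge0}x_j^\circ(e_j-\psi_j)=\frac{\langle\phi_0,x^\circ\rangle\phi_0-(1-r)x^\circ}{r}.$$

Since $\ell(1-r)^2/(4r)=\mu$, the main term in (12) vanishes when the sum is extended to all $j$. The omitted tail has norm at most $\ell\rho^D$. Strong convexity now gives

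$$|y^*-x^\circ|\le\kappa\rho^D+o(1).$$

**Step 5: the error.** The restriction of $x^\circ$ to the coordinates $l\ge k$ has norm $\rho^k$. So $|\langle x^\circ,\omega_{i,k}\rangle|\le\beta^k\rho^k$, while $|\omega_{i,k}|^2\to2\beta^{2k}$ by (8). Therefore, in probability,

$$\operatorname{dist}(x^\circ,K_{i,k})^2=\rho^{2k}-\frac{\langle x^\circ,\omega_{i,k}\rangle^2}{|\omega_{i,k}|^2}\ge\tfrac12\rho^{2k}-o(1).$$

Also $\mathbb E|\nabla f_i(0)|^2=2\lambda^2\le2L^2$, so $R\le\max\{\sqrt2,|y^*|\}$. Apply Lemma 4, pass to the limit along the sequence, and then let $D\to\infty$. We obtain $\mathcal E_k(Q)\ge(\rho^k/\sqrt2)/\sqrt2$. ∎

The Hessian of $f_i$ preserves $K_{i,j}$, and the linear term lies in $K_{i,j}$. So the same bound holds for linear-span methods with exact dual or proximal oracles.

### 3.4 The gradient bound

For a single deterministic agent, the following bound is due to Drori and Taylor [13]. We need it for many randomized agents, so we give a robust variant of their construction.

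**Proposition 7.** For all κ > 1 and $k$, we have $\mathcal E_k(1)\ge\rho_g^k$.

*Proof.* Write $\rho=\rho_g$, so that $\kappa=(1-\rho)^{-2}$. In $\ell_2$, for $j<k$, put

$$b_j=\sum_{l<j}\rho^le_l+\frac{\rho^j}{1-\rho}e_j,\qquad c_j=\frac{\kappa\rho^{2j+1}}{1-\rho^2}.$$

Also put $b_k=\sum_{l\ge0}\rho^le_l$ and $c_k=0$. Let $V=\operatorname{span}(b_0,\dots,b_k)$, $K_j=\operatorname{span}(e_0,\dots,e_{j-1})$ and $\Gamma=\max_{j,l}|b_j-b_l|$.

For α in the probability simplex on $\{0,\dots,k\}$, write $b_\alpha=\sum_l\alpha_lb_l$. On any network, give every agent the function

$$h(y,s)=\max_\alpha\Big\{\sum_l\alpha_l\big(\langle b_l,y\rangle+c_l/\ell-\Gamma ls\big)-\frac{|b_\alpha|^2}{2\ell}\Big\}.$$

The function $h(\cdot,0)$ is the conjugate of a 1/ℓ-strongly convex function. So it is convex and ℓ-smooth, with gradient $b_\alpha$ at the maximizing α. The $b_l$ are linearly independent, so $h(y,s)=h(y-sz,0)$ for a fixed $z\in V$. Thus $h$ has the regularity required in Lemma 4.

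A point α is optimal exactly when it is supported on the indices maximizing

$$\partial_l=\langle b_l,\,y-b_\alpha/\ell\rangle+c_l/\ell-\Gamma ls .$$

Suppose $j<k$ and $\operatorname{dist}(y,K_j)<s$. Let α be optimal among the points supported on $\{0,\dots,j\}$. For $l>j$ we have

$$b_l-b_j\perp K_j,\qquad \langle b_l-b_j,b_\alpha\rangle=-\alpha_j\kappa\rho^{2j+1},\qquad c_j-c_l\ge\kappa\rho^{2j+1}.$$

The first relation gives $\langle b_l-b_j,y\rangle\le\Gamma s$. Together they give $\partial_l\le\partial_j$, so α is globally optimal.

The maximum therefore involves only $b_0,\dots,b_j\in K_{j+1}$. The same is true at the projection of $y$ onto $K_{j+1}$. So Lemma 4 applies with $K_{i,j}=K_j$ and $K^+_{i,j}=K_{j+1}$.

Finally, take $y=-b_k/\mu$, $s=0$ and $\alpha_k=1$. For $l<k$,

$$\ell(\partial_l-\partial_k)=c_l-\kappa\langle b_l-b_k,b_k\rangle=0.$$

So this α is optimal, the gradient of $h(\cdot,0)$ at $y$ is $b_k$, and $y^*=-b_k/\mu$. Hence $R=|y^*|$ and $\operatorname{dist}(y^*,K_k)=\rho^k|y^*|$. ∎

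Propositions 6 and 7 give the lower bounds in Theorems 1 and 2, which completes both proofs.

## 4. Scope

As in [1], the rates are worst cases over the number of agents, the dimension, and all networks with the given σ. A particular network may allow a faster rate.

The assumption κ ≥ 4 is needed for the rate only in (6). So the minimax rate with one gradient per iteration equals $\rho=\max\{\rho_g,\rho_c\}$ whenever $\kappa\ge(1+\rho)^2$. In the remaining well-conditioned range, both lower bounds and Theorem 2 still hold, but the exact one-gradient rate is not determined here.

## References

1. Q. Tian, L. Chai, J. Xu. Exact worst-case convergence rates of distributed gradient tracking methods. arXiv:2607.23601, 2026.
2. Q. Tian, L. Chai, J. Xu. Optimal design of distributed inexact gradient tracking: exact worst-case convergence rate and explicit parameters. arXiv:2609.20265, 2026.
3. K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, L. Massoulié. Optimal algorithms for smooth and strongly convex distributed optimization in networks. ICML, 2017.
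4. Y. Arjevani, O. Shamir. Communication complexity of distributed convex learning and optimization. NeurIPS, 2015.
5. D. Kovalev, A. Salim, P. Richtárik. Optimal and practical algorithms for smooth and strongly convex decentralized optimization. NeurIPS, 2020.
6. Z. Song, L. Shi, S. Pu, M. Yan. Optimal gradient tracking for decentralized optimization. *Math. Program.* 207, 2024.
7. D. Kovalev, E. Gasanov, P. Richtárik, A. Gasnikov. Lower bounds and optimal algorithms for smooth and strongly convex decentralized optimization over time-varying networks. arXiv:2106.04469, 2021.
8. H. Li, Z. Lin. Accelerated gradient tracking over time-varying graphs for decentralized optimization. *J. Mach. Learn. Res.*, 2024.
9. A. Sundararajan, B. Van Scoy, L. Lessard. Analysis and design of first-order distributed optimization algorithms over time-varying graphs. *IEEE Trans. Control Netw. Syst.*, 2020.
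10. S. Zhang, W. Wu, Z. Li, J. Chen, T. T. Georgiou. Frequency-domain analysis of distributed optimization: fundamental convergence rate and optimal algorithm synthesis. *IEEE Trans. Automat. Control*, 2024.
11. I. K. Ozaslan, T. T. Georgiou, M. R. Jovanović. Automated algorithm design via Nevanlinna–Pick interpolation. arXiv:2509.21416, 2025.
12. B. Van Scoy, R. A. Freeman, K. M. Lynch. The fastest known globally convergent first-order method for minimizing strongly convex functions. *IEEE Control Syst. Lett.* 2, 2018.
13. Y. Drori, A. Taylor. On the oracle complexity of smooth strongly convex minimization. *J. Complexity* 68, 2022.
14. L. Lessard, B. Recht, A. Packard. Analysis and design of optimization algorithms via integral quadratic constraints. *SIAM J. Optim.* 26, 2016.
15. B. Woodworth, N. Srebro. Tight complexity bounds for optimizing composite objectives. NeurIPS, 2016.
16. P. I. Richards. A special class of functions with positive real part in a half-plane. *Duke Math. J.* 14, 1947.
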